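# A Short Proof of Equilibrium Existence under Unit and Bundle Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagadeesan and Teytelboym showed that markets for indivisible goods have competitive equilibria whenever preferences are unit- and bundle-consistent. This paper gives a short proof of their theorem, allowing for multiunit demand and income effects. The key idea is to charge slightly more for each additional unit of a good, which confines demand to a unit cube. The proof uses only Kakutani's theorem, linear programming duality, and basic facts about polytopes. We also prove directly that the two conditions are essentially necessary.

## 1 Introduction

Prices that clear a market on average need not clear it in whole units. When goods are indivisible, a fixed-point argument yields only prices at which supply can be met by lotteries over the consumption vectors that agents demand. Removing the lotteries requires a condition on preferences, such as the gross substitutes condition of Kelso and Crawford (1982).

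Jagadeesan and Teytelboym (2024, henceforth JT) found conditions that allow for complementarities and are essentially necessary. *Unit consistency* asks that units of the same good be substitutes. *Bundle consistency* asks that, however goods are repackaged into relevant bundles, any two bundles be substitutes for all agents or complements for all agents. Their main theorem states that these conditions guarantee a competitive equilibrium.

The goal of this paper is to prove that theorem directly. Each condition does one job.

Unit consistency lets us replace any lottery over demanded vectors by one with the same mean whose outcomes differ by at most one unit of each good. It is therefore enough to give every agent an integer *expected* consumption vector.

Bundle consistency lets us exchange the directions in which agents are indifferent into a basis, one at a time, without ever dividing by a number other than $\pm1$. An extreme way of clearing the market on average then has integer expected consumption. The next example shows what goes wrong without this condition.

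**Example 1 (An Exchange That Fails).** There are one apple, one banana, and one coconut. Three agents want the pairs $d^1=(1,1,0)$, $d^2=(0,1,1)$, and $d^3=(1,0,1)$, as in Bikhchandani and Mamer (1997). Start from the basis of single goods and exchange the banana for $d^1$. Then
$$d^2=-\mathsf{apple}+d^1+\mathsf{coconut},\qquad d^3=\mathsf{apple}+\mathsf{coconut}.$$
Apples and coconuts are now substitutes for the second agent and complements for the third, which is the inconsistency identified by JT. Exchanging the coconut for $d^2$ gives $d^3=2\,\mathsf{apple}-d^1+d^2$. The last exchange must divide by two, and indeed supply is $\frac12(d^1+d^2+d^3)$. ∎

**Related literature.** The closest work is JT, whose numbering and proofs we cite from the arXiv version. Their existence proof has four stages:

1. They characterize the demand types of Baldwin and Klemperer (2019) by price effects, building on Baldwin et al. (2021).
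2. They derive total unimodularity by an extremal row-reduction argument.
3. They show that demand sets contain the integer points of their convex hulls, by an induction on dimension that uses both consistency conditions and a theorem of Danilov and Koshevoy (2004).
4. They apply the existence theorem of Danilov, Koshevoy, and Murota (2001), or that of Baldwin et al. (2020).

We use none of these results. The main saving is Proposition 2, which replaces the first and third stages by one perturbation of prices and does not need bundle consistency. Proposition 3 replaces the second stage by a one-line exchange identity. A short fixed-point argument and an extreme-point argument replace the fourth.

Several ingredients are borrowed. The plan of convexifying and then rounding is that of Danilov, Koshevoy, and Murota (2001), and the fixed-point map follows Arrow and Debreu (1954). Rounding along independent faces is the argument behind the unimodularity theorem (Danilov and Koshevoy, 2004; Baldwin and Klemperer, 2019; Tran and Yu, 2019), and is close to the Shapley–Folkman lemma (Starr, 1969). The exchange identity is the classical pivot for totally unimodular matrices (Schrijver, 1998, Chapter 19), which JT use in contrapositive form. Lemma 1 is a version of the sign tests of Baldwin and Klemperer (2019) and JT. Pricing units separately comes from Milgrom and Strulovici (2009) and JT, and the quadratic perturbation is the lifting that defines Delaunay subdivisions.

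More recently, Lang and Yang (2026a,b) have studied existence through exchange inequalities on valuations. Their existence results assume quasilinear utility and a common unimodular set of directions.

## 2 Setting

We use the model of JT. There are finite sets $I$ of goods and $J$ of agents. Agent $j$ consumes a vector $x$ from a nonempty set $X^j\subseteq\{0,\dots,M\}^I$, together with an amount $x_0\in\mathbb R$ of money. Utility $U^j(x_0,x)$ is continuous and strictly increasing in $x_0$, and tends to $\pm\infty$ as $x_0\to\pm\infty$.

Agent $j$ has an endowment $(w^j_0,w^j)\in\mathbb R\times X^j$, and supply is $w=\sum_j w^j$. At prices $p\in\mathbb R^I$, the agent chooses from
$$C^j(p)=\operatorname*{arg\,max}_{x\in X^j}\,U^j\big(w_0^j-p\cdot(x-w^j),\,x\big).$$
A *competitive equilibrium* is a price vector $p$ with choices $x^j\in C^j(p)$ that sum to $w$.

Let $c^j(x;u)$ be the amount of money that gives $j$ utility $u$ when consumed with $x$. (Hicksian) *demand* is
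$$D^j(p;u)=\operatorname*{arg\,min}_{x\in X^j}\,\{c^j(x;u)+p\cdot x\}.$$
We call any such set a *demand set*, and a *demand segment* if its convex hull is one-dimensional.

If $u$ is the highest utility that $j$ can afford at $p$, then $c^j(x;u)+p\cdot x\ge w_0^j+p\cdot w^j$ for all $x\in X^j$, with equality exactly on $C^j(p)$. Hence, for this $u$,
$$C^j(p)=D^j(p;u).\tag{1}$$

## 3 Consistency across bundles and units

Demand can be expressed in terms of goods, bundles, or items.

A *bundling* is a basis $\mathcal B\subseteq\{-1,0,1\}^I$ of $\mathbb R^I$. We write the coordinates of a vector in this basis as $x=\sum_{b\in\mathcal B}x_b\,b$. *Bundled demand* at bundle prices $(p\cdot b)_{b\in\mathcal B}$ is $D^j(p;u)$ written in these coordinates. Every vector of bundle prices arises from exactly one $p$.

An *item* is a pair $(i,m)$ with $i\in I$ and $1\le m\le M$, representing the $m$th unit of good $i$. A 0–1 vector $y$ of items yields the goods $\pi(y)$, where $\pi(y)_i=\sum_m y_{(i,m)}$. *Item demand* at item prices $r$ consists of the minimizers of $c^j(\pi(y);u)+r\cdot y$ subject to $\pi(y)\in X^j$.

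For a fixed agent and utility level, all three kinds of demand have the form
$$D(r)=\operatorname*{arg\,min}_{y\in Y}\,\{c(y)+r\cdot y\}\qquad\text{with }Y\text{ finite}.\tag{2}$$
We call the coordinates of $y$ *commodities*, and write $e^k$ for the unit vector of commodity $k$.

**Definition 1.** Commodity $k$ is *substitutable* (resp. *complementary*) to commodity $\ell$ if the following holds for all agents and utility levels. Whenever $D(r)=\{y\}$ and $t>0$, some $y'\in D(r-te^k)$ has $y'_\ell\le y_\ell$ (resp. $y'_\ell\ge y_\ell$).

(JT's Definition 1 prints this inequality for the bundle whose price falls. Their definition for goods and their examples show that the other bundle is meant.)

**Definition 2.** A *price effect* for good $i$ is a nonzero vector $x'-x$ such that $D^j(p;u)=\{x\}$ and $x'\in D^j(p-te^i;u)$ for some $j$, $u$, $p$, and $t>0$. A vector in $\{-1,0,1\}^I$ is a *relevant bundle* if it is a price effect or one of the vectors $e^i$.

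**Definition 3.** Preferences are *unit-consistent* if any two items of the same good are substitutable. They are *bundle-consistent* if, for every bundling $\mathcal B$ of relevant bundles and all distinct $a,b\in\mathcal B$, bundle $b$ is substitutable or complementary to $a$.

## 4 When preferences are consistent

The following is JT's Theorem 3. Their Theorem 1 is the case $M=1$, in which unit consistency is vacuous.

**Theorem 1.** *Every economy with unit- and bundle-consistent preferences has a competitive equilibrium.*

### 4.1 Steps in the proof

The first step holds for all preferences: some prices clear the market on average.

**Proposition 1.** *There is a price vector $p$ with $w\in\sum_j\operatorname{Conv}C^j(p)$.*

The second step uses only unit consistency. A *unit cube* is a set $v+\{0,1\}^I$ with $v\in\mathbb Z^I$.

**Proposition 2.** *Suppose that preferences are unit-consistent, and let $D$ be a demand set.*

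*(a) Each $z\in\operatorname{Conv}D$ lies in the convex hull of a subset of $D$ that is contained in a unit cube. In particular, $z\in D$ if $z$ is an integer vector.*

*(b) If $D$ is a demand segment, then it is parallel to a relevant bundle.*

Intuitively, an agent who faces strictly increasing prices for successive units cannot be indifferent between quantities that are two or more units apart, unless some of the units are complements.

The third step uses only bundle consistency. An *edge bundle* is a relevant bundle that is parallel to some demand segment.

**Proposition 3.** *Suppose that preferences are bundle-consistent. Then every linearly independent set of edge bundles is contained in a bundling in which all integer vectors have integer coordinates.*

To obtain Theorem 1, we choose an extreme way of clearing the market on average. The agents' remaining directions of indifference are then linearly independent, so Proposition 3 makes each expected consumption vector an integer vector. By Proposition 2(a), that vector is demanded. Appendix A contains the complete proof.

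### 4.2 Necessity of consistency

Following JT, call a domain $\mathcal U$ of utility functions *invariant* if it has two properties:

- it contains the *zero valuation*, $U(x_0,x)=x_0$ on $\mathbb R\times\{0,1\}^I$; and
- whenever it contains $U$, it contains $(x_0,x)\mapsto U(x_0+s\cdot x,x)$ for all $s\in\mathbb R^I_{\ge0}$.

Consistency of a domain is defined by letting agents range over its members.

**Theorem 2.** *Let $\mathcal U$ be invariant. If every economy with utility functions in $\mathcal U$ has a competitive equilibrium, then $\mathcal U$ is unit- and bundle-consistent.*

This is JT's Theorem 5, and its quasilinear case gives their Theorems 2 and 4. JT construct a separate economy without equilibrium for each way in which consistency can fail. In Appendix B, we instead construct one economy, use it to show that sums of demand sets contain all integer points of their convex hulls, and deduce both conditions from that property. Theorem 1 does not depend on this part.

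## 5 Conclusion

Equilibrium existence under JT's conditions follows from a fixed point, a perturbation of unit prices, and a sequence of basis exchanges. Income effects add no work beyond the fixed point.

The argument also identifies what unit consistency means by itself. Proposition 2(a) says that demand sets are *integrally convex* in the sense of Favati and Tardella (1990), and the last step of Appendix B proves the converse. Thus, preferences are unit-consistent exactly when all their demand sets are integrally convex.

## Appendix A: Proof of existence

Propositions 1, 2, and 3 are independent of one another. The last two use Lemma 1.

### A.1 Preliminaries

We use three standard facts. In the last two, $Y$ is a finite subset of a Euclidean space and $f,g:Y\to\mathbb R$.

**Fact 1** (Kakutani, 1941). *A correspondence from a nonempty compact convex subset of a Euclidean space to itself has a fixed point if it has a closed graph and nonempty convex values.*

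**Fact 2** (Linear programming duality). *For each $z\in\operatorname{Conv}Y$, there is a vector $q$ with $z\in\operatorname{Conv}\operatorname*{arg\,min}_{y\in Y}\{g(y)+q\cdot y\}$.*

Indeed, minimize the expectation of $g$ over lotteries on $Y$ with mean $z$, and let $q$ be the multiplier on the mean.

**Fact 3** (Tie-breaking). *For all small $\varepsilon>0$, the minimizers of $f+\varepsilon g$ are the points that minimize $g$ among the minimizers of $f$.*

Taking $g$ linear shows that if $D$ is a demand set and $F$ is a face of $\operatorname{Conv}D$, then $F\cap D$ is a demand set. The same holds for any demand of the form (2).

**Lemma 1.** *In (2), suppose that $y_k$ is not constant on $D(r)$, while $y_\ell-\theta y_k$ is constant on $D(r)$. If $k$ is substitutable (resp. complementary) to $\ell$, then $\theta\le0$ (resp. $\theta\ge0$).*

*Proof.* For small $\varepsilon>0$, the sets $D(r+\varepsilon e^k)$ and $D(r-\varepsilon e^k)$ consist of the points of $D(r)$ with the least and the greatest $y_k$, respectively. Add to both price vectors the same small multiple of a vector $s$ for which $y\mapsto s\cdot y$ is injective on $Y$. By Fact 3, each of the two sets shrinks to one of its points. We now have a fall in the price of $k$, between two prices with unique demand, that changes $y_\ell$ by a positive multiple of $\theta$. ∎

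### A.2 Proof of Proposition 1

Let $Z(p)=\sum_j\operatorname{Conv}C^j(p)-w$. By continuity and finiteness, $C^j(p')\subseteq C^j(p)$ for all $p'$ near $p$, so $Z$ has a closed graph. As $Z$ takes only finitely many values, each a polytope, there is $\delta>0$ such that every value either contains $0$ or is at distance at least $\delta$ from $0$.

Each $x\in C^j(p)$ gives $j$ at least the endowment utility $\underline u^j$, so $p\cdot(x-w^j)\le w_0^j-c^j(x;\underline u^j)$. Hence there is a constant $K\ge0$ with $p\cdot z\le K$ for all $p$ and all $z\in Z(p)$.

Fix $R>K/\delta$. Apply Fact 1 to
$$(p,z)\mapsto\Big(\operatorname*{arg\,max}_{\|p'\|\le R}\,p'\cdot z\Big)\times Z(p),$$
where $p$ ranges over the Euclidean ball of radius $R$ and $z$ ranges over a closed ball containing all values of $Z$. At a fixed point, $z\in Z(p)$ and $R\|z\|=p\cdot z\le K$. Thus $\|z\|<\delta$, and so $0\in Z(p)$. ∎

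### A.3 Proof of Proposition 2

**Proof of Part (a).** Let $D=D^j(p;u)$. By Fact 2, there is $q$ such that $z\in\operatorname{Conv}E$, where
$$E=\operatorname*{arg\,min}_{x\in D}\,\{\|x\|^2+q\cdot x\}.$$
We show that $E$ lies in a unit cube. Give item $(i,m)$ the price
$$r_{(i,m)}=p_i+\varepsilon\,(2m-1+q_i).$$
These prices increase strictly in $m$. So the unique cheapest way to obtain $x$ is to buy the first $x_i$ units of each good $i$, which costs $p\cdot x+\varepsilon(\|x\|^2+q\cdot x)$. By Fact 3, for small $\varepsilon>0$, item demand at $r$ consists exactly of these purchases for $x\in E$.

Suppose that the least and greatest values $\alpha$ and $\beta$ of some $x_i$ on $E$ satisfy $\beta\ge\alpha+2$. Consider the distinct items $k=(i,\alpha+1)$ and $\ell=(i,\beta)$. On item demand at $r$, we have $y_k-y_\ell\ge0$, with equality exactly when $x_i\in\{\alpha,\beta\}$. The points with equality minimize a linear function, so they form an item demand set. On that set, $y_k=y_\ell$, and both values $0$ and $1$ occur. Lemma 1 with $\theta=1$ shows that $k$ is not substitutable to $\ell$, contradicting unit consistency.

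Hence $E$ lies in a unit cube. If $z$ is an integer vector, then it is a vertex of that cube, so $z\in E$.

**Proof of Part (b).** Let $D=D^j(p;u)$ be a segment, and choose a good $i$ whose quantity varies on $D$. Let $x$ be the point of $D$ with the least $x_i$, and let $z$ lie strictly between $x$ and the next point of $D$. The subset given by Part (a) must contain $x$ and another point $x'\in D$. Thus $x'-x\in\{-1,0,1\}^I$. For small $\varepsilon>0$ we have $D^j(p+\varepsilon e^i;u)=\{x\}$, so $x'-x$ is a price effect. ∎

### A.4 Proof of Proposition 3

Call a bundling *integral* if

1. it consists of relevant bundles,
2. every integer vector has integer coordinates in it, and
3. every edge bundle has coordinates in $\{-1,0,1\}$ in it.

The bundling $\{e^i\mid i\in I\}$ is integral. We claim that if $\mathcal B$ is integral, $b\in\mathcal B$, and $d$ is an edge bundle with $d_b\ne0$, then exchanging $b$ for $d$ gives an integral bundling.

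Since $d_b=\pm1$, every vector $z$ satisfies
$$z=z_bd_b\,d+\sum_{a\in\mathcal B\smallsetminus\{b\}}(z_a-z_bd_bd_a)\,a.$$
So the new set is a basis with properties 1 and 2. Property 3 can fail only if $|z_a-z_bd_bd_a|=2$ for some edge bundle $z$ and some $a$, that is, only if $z_az_b$ and $d_ad_b$ have strictly opposite signs. In that case, apply Lemma 1 to bundled demand on segments parallel to $z$ and to $d$, with $\theta=z_a/z_b$ and $\theta=d_a/d_b$. It shows that $b$ is neither substitutable nor complementary to $a$, contradicting bundle consistency. This proves the claim.

Now bring linearly independent edge bundles $d^1,\dots,d^n$ into the basis one at a time. By independence, $d^t$ has a nonzero coordinate on some current basis element other than $d^1,\dots,d^{t-1}$. Exchange that element for $d^t$. ∎

### A.5 Proof of Theorem 1

Take $p$ from Proposition 1. By (1), each $D^j=C^j(p)$ is a demand set. The profiles $(z^j)_{j\in J}$ with $z^j\in\operatorname{Conv}D^j$ and $\sum_jz^j=w$ form a nonempty polytope. Choose an extreme point of it.

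Let $F^j$ be the face of $\operatorname{Conv}D^j$ that has $z^j$ in its relative interior, and let $L^j$ be the linear space parallel to $F^j$. If vectors $v^j\in L^j$ sum to zero, then both profiles $(z^j\pm\varepsilon v^j)_{j\in J}$ lie in the polytope for small $\varepsilon$, so every $v^j$ is zero. Hence the sum of the spaces $L^j$ is direct.

The edge directions of $F^j$ span $L^j$, and each edge is the convex hull of a demand segment. By Proposition 2(b), $L^j$ therefore has a basis $\mathcal B^j$ of edge bundles. These bases are disjoint and their union is linearly independent. Let $\mathcal B$ be the bundling containing this union that is given by Proposition 3.

Choose a vertex $y^j\in D^j$ of each $F^j$. The vector
$$\sum_j(z^j-y^j)=w-\sum_jy^j$$
is an integer vector, so it has integer coordinates in $\mathcal B$. Its coordinates on $\mathcal B^j$ are those of $z^j-y^j\in L^j$. Thus each $z^j$ is an integer vector. By Proposition 2(a), $z^j\in C^j(p)$, so $p$ and $(z^j)_{j\in J}$ form a competitive equilibrium. ∎

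## Appendix B: Proof of necessity

Assume the hypotheses of Theorem 2. Demand sets now refer to members of $\mathcal U$. The vertex set of each face of $[0,1]^I$ is a demand set of the zero valuation.

### B.1 Preliminaries

The first lemma adapts arguments of Milgrom and Strulovici (2009) and Baldwin et al. (2023).

**Lemma 2.** *Any finite sum of demand sets contains every integer vector in its convex hull.*

*Proof.* Let $w$ be an integer vector in $\operatorname{Conv}\sum_jD^j$, where $D^j=D^j(p^j;u^j)$. Append $n$ zero-valuation agents with demand set $\{0\}$ and $n$ with demand set $\{\mathbf 1\}$, where $\mathbf 1=(1,\dots,1)$, and add $n\mathbf 1$ to $w$. This leaves the claim unchanged, and for large $n$ it ensures that $w\in\sum_jX^j$.

The transformation in the definition of invariance shifts the prices at which a set is demanded by $s$. So we may also assume that all $p^j$ equal one vector $p$.

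Write $c^j=c^j(\cdot\,;u^j)$. Choose $w^j\in X^j$ that minimize $\sum_jc^j(w^j)$ subject to $\sum_jw^j=w$, and endow $j$ with $(c^j(w^j),w^j)$. Let $p'$ and $(x^j)$ form an equilibrium. Each agent obtains utility at least $u^j$, and so holds at least $c^j(x^j)$ in money. But total money is $\sum_jc^j(w^j)\le\sum_jc^j(x^j)$. Hence each agent obtains exactly $u^j$, and $x^j\in D^j(p';u^j)$ by (1).

Write $w=\sum_j\mathbb E\,\xi^j$, where $\xi^j$ is a lottery on $D^j$. Then
$$\sum_j\big[c^j(x^j)+p'\cdot x^j\big]\le\sum_j\mathbb E\big[c^j(\xi^j)+p'\cdot\xi^j\big].$$
Both sides involve the total quantity $w$, so we may replace $p'$ by $p$. The right side is then the sum of the agents' minimum expenditures at $p$. Thus $x^j\in D^j$ for every $j$. ∎

A *direction* is an integer vector, with coprime entries, that is parallel to a demand segment. Each $e^i$ is a direction. The next lemma uses the parallelepiped argument of Baldwin and Klemperer (2019) and Tran and Yu (2019).

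**Lemma 3.** *In any basis $\mathcal B$ of directions, every direction has coordinates in $\{-1,0,1\}$. For distinct $a,b\in\mathcal B$, either $d_ad_b\le0$ for all directions $d$, or $d_ad_b\ge0$ for all directions $d$.*

*Proof.* For each $b\in\mathcal B$, take a demand segment $D^b\subseteq x^b+\mathbb Zb$ whose convex hull contains $x^b$ and $x^b+b$. Suppose that $z=\sum_b\theta_bb$ is an integer vector with $0\le\theta_b<1$. By Lemma 2, $z+\sum_bx^b\in\sum_bD^b$, so each $\theta_b$ is an integer, hence zero. Thus every basis of directions generates $\mathbb Z^I$ and has determinant $\pm1$.

Replacing $b$ by a direction $d$ gives determinant $\pm d_b$, so $d_b\in\{-1,0,1\}$. Replacing $a,b$ by directions $d,d'$ gives determinant $\pm(d_ad'_b-d_bd'_a)$. This would be $\pm2$ if $d_ad_b$ and $d'_ad'_b$ had strictly opposite signs. ∎

The last lemma is the usual generic price path argument. It holds for all preferences.

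**Lemma 4.** *In (2), let $D(r)=\{y\}$, let $r'=r-te^k$ with $t>0$, and let $y'$ be a vertex of $\operatorname{Conv}D(r')$. Then there is a sequence $y=y^0,\dots,y^n=y'$, with $n\ge0$, along which the $k$th coordinate strictly increases and in which consecutive terms are the endpoints of a demand segment.*

*Proof.* The set of $s$ with $D(r+s)=\{y\}$ and $D(r'+s)=\{y'\}$ is open, and is nonempty by Fact 3. Choose $s$ in this set so that, on the line $r+s+\mathbb Re^k$, no three noncollinear points of $Y$ tie and no two points with the same $k$th coordinate tie. These requirements exclude only finitely many proper affine subspaces.

As prices move from $r+s$ to $r'+s$, demand is unique except at finitely many prices. At each of these it is a segment, and by Fact 3 demand passes from its endpoint with lower $y_k$ to its endpoint with higher $y_k$. ∎

### B.2 Proof of Theorem 2

**Necessity of bundle consistency.** We first show, as in JT's Proposition 6(b), that every relevant bundle is a direction. Let $\Delta\in\{-1,0,1\}^I$ be a price effect for good $i$. Apply Lemma 4 to each vertex of the convex hull of the new demand set, and Lemma 3 to the basis of single goods. It follows that $\Delta$ is a nonnegative combination of directions with $d_i=1$.

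The weights sum to $\Delta_i$, which must be $1$ because $\Delta\ne0$. By Lemma 3, the directions with $d_i=1$ lie in a unit cube. As $\Delta$ is an integer vector in their convex hull, it is one of them.

So any bundling of relevant bundles is a basis of directions. For distinct $a,b$ in such a bundling, apply Lemma 4 to bundled demand and a fall in the price of $b$. By Lemma 3, either $x_a$ weakly falls at every step of every such sequence, or it weakly rises at every step of every such sequence. Hence $b$ is substitutable or complementary to $a$.

**Integral convexity of demand sets.** Let $N(z)=\prod_{i\in I}\big[\lfloor z_i\rfloor,\lceil z_i\rceil\big]$. We claim that, for every demand set $D$,
$$z\in\operatorname{Conv}D\implies z\in\operatorname{Conv}\big(D\cap N(z)\big).\tag{3}$$
It suffices to show that each vertex $v$ of $N(z)\cap\operatorname{Conv}D$ lies in $D$. Let $F$ and $G$ be the smallest faces of $\operatorname{Conv}D$ and of $N(z)$ that contain $v$. Since $v$ is a vertex, $F\cap G=\{v\}$.

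Now $F\cap D$ is a demand set, and $-(G\cap\mathbb Z^I)$ is an integer translate of a demand set of the zero valuation. The convex hull of their sum is $F-G$, which contains $0$. By Lemma 2, $F\cap D$ meets $G$, so $v\in D$.

**Necessity of unit consistency.** This step uses only (3) and Lemma 4. Suppose that, for some utility function and utility level, item $k$ is not substitutable to another item $\ell$ of the same good $i$. By Lemma 4, at some item prices $r$ demand is a segment with endpoints $y$ and $y'$, where $y'$ contains both $k$ and $\ell$ and $y$ contains neither. No three 0–1 vectors are collinear, so item demand at $r$ is exactly $\{y,y'\}$. Let $x=\pi(y)$ and $x'=\pi(y')$.

We have $x'_i-x_i\ge2$. Otherwise, $y$ would contain a unit $h$ of good $i$ that $y'$ lacks. The vectors $y+e^k-e^h$ and $y'-e^k+e^h$ would yield the same goods as $y$ and $y'$ at the same combined cost, so both would be demanded. But the first contains $k$ and not $\ell$.

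Let $f(v)$ be the least cost at $r$ of items that yield the goods $v$. It is a sum of convex functions of one good each, which we extend linearly between consecutive integers. Writing $c=c^j(\cdot\,;u)$, the only minimizers of $c+f$ on $X^j$ are $x$ and $x'$.

Let $z=(x+x')/2$. By Fact 2, $z\in\operatorname{Conv}D$ for some $D=D^j(p;u)$. By (3), $z$ is the mean of a lottery $\xi$ on $D\cap N(z)$. Since $\xi$ is demanded at $p$, and since $f$ is convex and is affine on $N(z)$,
$$\mathbb E\,c(\xi)\le\frac{c(x)+c(x')}2,\qquad\mathbb E\,f(\xi)=f(z)\le\frac{f(x)+f(x')}2.$$
So every outcome of $\xi$ minimizes $c+f$, and therefore equals $x$ or $x'$. But neither lies in $N(z)$, because $x'_i-x_i\ge2$. This contradiction completes the proof. ∎
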